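\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\wt}{\widetilde}

\title{$\Z/2$-graded $A_\infty$-structures on Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of positive dimension with
trivial canonical bundle. We prove that the $2$-periodic derived category of
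$X$ has a unique $\Z/2$-graded $A_\infty$-enhancement if and only if $X$ is an
elliptic curve. In all other cases it has uncountably many inequivalent cyclic
enhancements. For K3 and abelian surfaces we show that all enhancements belong
to a single one-parameter family. The main step is to show that a deformation
along the top Hochschild class preserves every exact triangle.
\end{abstract}

\maketitle

\centerline{\sc Introduction}
\bigskip

In \cite{P} Polishchuk proved the transversal part of homological mirror
symmetry for an elliptic curve by showing that the relevant
$A_\infty$-structure can be recovered from double products and a few triple
Massey products. He suggested that a triangulated $A_\infty$-structure on the
derived category, compatible with composition and with Serre duality, should be
unique, and that the same might hold for other varieties, such as abelian
varieties of any dimension. For $\Z$-graded enhancements of $D^b(X)$ uniqueness
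is now a theorem of Lunts and Orlov \cite{LO}, extended in \cite{CNS}.

A Fukaya category, however, is in general only $\Z/2$-graded, and its
counterpart on the complex side is the $2$-periodic derived category $T(X)$.
In this paper we settle the uniqueness question for $T(X)$, for every smooth
projective $X$ with trivial canonical bundle (Theorem \ref{main}). Uniqueness
holds for elliptic curves and fails for every $X$ of dimension $d\ge2$. In that
case there are uncountably many pairwise inequivalent cyclic
$A_\infty$-categories which have the same objects, morphisms, compositions and
exact triangles as $T(X)$ on the level of cohomology. For $d=2$ our examples
exhaust all enhancements. Thus an exact equivalence of $\Z/2$-graded categories
need not imply the $A_\infty$-form of mirror symmetry, already for the
four-torus and the quartic surface.

The idea of producing enhancements from Hochschild classes of high degree is
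due to Rizzardo and Van den Bergh \cite{RV}, who applied it to graded fields.
Such classes cannot be seen in the homotopy category when their degree is large
compared with the homological dimension. This principle goes back to Franke and
was established by Patchkoria and Pstr\c{a}gowski \cite{PP}; an
$A_\infty$-version, with further examples of non-uniqueness, is given by
Rizzardo, Symons and Van den Bergh \cite{RSV}. A degree count of this kind
handles classes of degree at least $d+4$, and these exist only for $d\ge4$.
On a surface the only candidate has degree $4$, and a degree count does not
prevent it from changing even the composition law. The new ingredient is an
argument at the generic point of $X$. The top Hochschild class is dual to the
holomorphic volume form, and we show that this form cannot be represented by a
cycle made of homomorphisms of sheaves and of exact triangles. The proof
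compares connections adapted to two Jordan--H\"older filtrations. The remaining
parts of the theorem are proved by restricting to powers of an ample line
bundle, as in \cite{P2} and \cite{LO}.

For $d\ge3$ we do not determine whether there are enhancements other than the
ones constructed here.

Conventions: The ground field is $k=\mathbb C$. Throughout, $X$ is a connected
smooth projective variety of dimension $d\ge1$ with trivial canonical bundle,
and $L$ is a very ample line bundle whose section ring is generated in degree
one. Products are written from left to right: $fg$ means first $f$, then $g$.
Our $A_\infty$-categories and functors are strictly unital and Hochschild
cochains are normalized. The symbol $\pm$ denotes a standard sign whose value
is not used.

\section{$\Z/2$-graded $A_\infty$-structures on coherent sheaves}

\subsection{Enhancements}
For a $\Z/2$-graded $A_\infty$-category $\B$ let $T(\B)$ be the homotopy
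category of its split-closed triangulated envelope. Two such categories are
{\it Morita equivalent} if their envelopes are quasi-equivalent. We call $\B$
an {\it enhancement} of a triangulated category $T$ if there is a $k$-linear
exact equivalence $T(\B)\simeq T$. Enhancements are compared up to Morita
equivalence, with no compatibility with the equivalences to $T$ required.

Let $\A$ be a minimal model of the category of coherent sheaves inside the
standard enhancement of $D^b(X)$. Its morphism spaces are $\Ext^*(M,N)$, and we
denote its products by $m=(m_p)$. Reducing the grading modulo $2$ we set
$T(X)=T(\A)$. By the {\it degree} of a morphism we always mean its
$\Ext$-degree, which lies in $[0,d]$. The $\Z/2$-grading is called
{\it parity}.

\subsection{Hochschild complexes}\label{hoch}
A Hochschild cochain $c\in C^n(\A)$ has components $c_p$ with $p\ge0$ inputs,
and
\begin{equation}\label{deg}
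\deg c_p(a_1,\ldots,a_p)=n-p+\textstyle\sum\deg a_i .
\end{equation}
In particular $c_p=0$ for $p<n-d$. The chain complex $(C_*(\A),b)$ is spanned
by cyclically composable words $a_0[a_1|\ldots|a_p]$. Such a word has
{\it length} $p$ and lies in $C_j$ for $j=p-\sum\deg a_i$. We use three known
facts.

\smallskip\noindent
(H1) $HH^n(\A)=HH^n(X)\simeq\bigoplus_{p+q=n}H^q(X,\Lambda^pT_X)$, and the
Gerstenhaber bracket on $HH^*(X)$ is zero. (It corresponds to the Schouten
bracket by \cite{CV}, and the latter vanishes on cohomology by \cite{BK}.) Thus
$HH^n(X)=0$ for $n\notin[0,2d]$, and $HH^{2d}(X)$ is one-dimensional.

\smallskip\noindent
(H2) $HH_d(\A)\simeq H^0(X,\Omega^d)$, compatibly with restriction to the
generic point, and the map from periodic cyclic to cyclic homology is
surjective (\cite{Ke} and Hodge theory).

\smallskip\noindent
(H3) Serre duality extends to an isomorphism of $A_\infty$-bimodules
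$\psi:\A^\vee[-d]\to\A$. It induces a quasi-isomorphism
$\psi_*:C_{n-d}(\A)^\vee\to C^n(\A)$.

\subsection{A family of $A_\infty$-structures}\label{family}
Set $V=0$ if $d=1$, and
$$V=HH^{2d}(X)+\bigoplus_{n\text{ even},\ n\ge d+4}HH^n(X)\qquad
\text{if }d\ge2 .$$
Choose cocycles $\eta_i\in C^{n_i}(\A)$ representing a basis of $V$, and let
$s_i$ be the corresponding coordinates. Note that $n_i\ge d+2$. We solve the
$A_\infty$-equation for
\begin{equation}\label{ms}
m(s)=m+\sum_i s_i\eta_i+\sum_{|\alpha|\ge2}s^\alpha\eta_\alpha,\qquad
\eta_\alpha\in C^{2+\sum\alpha_i(n_i-2)}(\A),
\end{equation}
by induction on $|\alpha|$. Each $\eta_\alpha$ has degree at least $2d+2$, so
by (H1) both the obstruction and the ambiguity vanish at every step. Hence a
solution exists, and up to isomorphism it depends only on the classes of the
$\eta_i$. By \eqref{deg}, $m(s)_0=m(s)_1=0$ and each $m(s)_p$ is a polynomial
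in $s$. So for every $s\in V$ we get a minimal $\Z/2$-graded
$A_\infty$-category $\A_s$, with $\A_0=\A$. The cocycle representing
$HH^{2d}(X)$ will be denoted $\eta$ and specified in section \ref{choice}.

\begin{thm}\label{main}
{\rm(i)} Every $\A_s$ is an enhancement of $T(X)$, and is Morita equivalent to
a cyclic $A_\infty$-category.

\noindent
{\rm(ii)} If $s\ne0$ then $\A_s$ is not Morita equivalent to $\A_0$. For each
$s$ there are at most countably many $s'$ such that $\A_{s'}$ is Morita
equivalent to $\A_s$.

\noindent
{\rm(iii)} If $d\le2$ then every enhancement of $T(X)$ is Morita equivalent to
some $\A_s$.

In particular, $T(X)$ has a unique enhancement if $d=1$, and uncountably many
if $d\ge2$.
\end{thm}

For an abelian variety of dimension $d\ge4$ the number of parameters is the sum
of $\binom{2d}{n}$ over even $n\ge d+4$, which is asymptotic to $4^{d-1}$.

\subsection{Minimal twisted complexes}\label{mintw}
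Consider pairs $(M,\delta)$, where $M=M^0\oplus M^1[1]$ is a $\Z/2$-graded
coherent sheaf and $\delta$ is an odd element of $\Ext^{\ge2}(M,M)$. For
$c\in C^n(\A)$ and morphisms $f_1,\ldots,f_r$ between such pairs, let
$\wt c_r(f_1,\ldots,f_r)$ be the usual sum over all ways of inserting
$\delta$'s among the arguments of $c$. By \eqref{deg}, a term with $j$
insertions has degree at least
\begin{equation}\label{bound}
n-r+j+\textstyle\sum\deg f_i .
\end{equation}
So all these sums are finite. We call $(M,\delta)$ a {\it minimal twisted
complex} if it satisfies the Maurer--Cartan equation $\wt{m(s)}_0=0$. These
objects, with products $\wt{m(s)}_r$, form a $\Z/2$-graded $A_\infty$-category
$\TT_s$ containing $\A_s$. By \eqref{bound}, neither the objects of $\TT_s$ nor
its differential depend on $s$, and every coboundary has degree at least $2$.

\begin{lem}\label{model}
The category $\TT_0$ is triangulated and is split-generated by the line bundles
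$L^j$. Hence $T(X)$ is the idempotent completion of $H^0(\TT_0)$.
\end{lem}

\begin{proof}
Let $\DD$ be the $\Z$-graded category of one-sided twisted complexes over $\A$,
so that $H^0(\DD)=D^b(X)$. In this proof gradings are those of $\DD$. Let $t$
be a variable of degree $-2$. Consider pairs $(P,\epsilon)$, where $P\in\DD$
and $\epsilon=\sum_{i\ge1}t^i\epsilon_i$, with
$\epsilon_i\in\hom^{2i+1}(P,P)$, is a Maurer--Cartan element. With morphism
spaces $\hom(P,Q)[t]$ they form a triangulated $A_\infty$-category. All sums
are finite because $\hom(P,Q)$ is bounded. By homotopy invariance of
Maurer--Cartan elements, we may replace $P$ by any isomorphic object of
$D^b(X)$. Setting $t=1$ we get a $\Z/2$-graded category $\DD'$. It is
triangulated, since every closed morphism in it lifts after a shift.

Placing $M^0$ and $M^1$ in cohomological degrees $0$ and $-1$ makes $\TT_0$ a
full subcategory of $\DD'$. Conversely, suppose $P$ has cohomology only in
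degrees $0$ and $-1$. Then $P$ is given by two sheaves and a class in $\Ext^2$,
and the components of $\epsilon$ have $\Ext$-degree at least $2$. So
$(P,\epsilon)$ is isomorphic to an object of $\TT_0$.

Now let $P$ have cohomology in an interval $[u,v]$ with $v-u\ge2$. We make a
modification of the kind used by Langton. Write $P$ as a twisted complex
$H[-v]\oplus P'$, where $H$ is a sheaf, $P'$ has cohomology in $[u,v-1]$, and
the connecting map goes from $H[-v]$ to $P'$. Replace $H[-v]$ by $H[2-v]$,
multiply the components of the total twisting element going from $H$ to $P'$ by
$t$, and divide those going from $P'$ to $H$ by $t$. The object of $\DD'$ is
unchanged, and the new reduction modulo $t$ has cohomology in $[u,v-1]$. By
induction $\TT_0\to\DD'$ is a quasi-equivalence.

For the second assertion choose a map $Q[-v]\to P$ surjective on the top
cohomology sheaf, where $Q$ is a sum of copies of $L^{-l}$, $l\gg0$. It extends
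to a closed morphism to $(P,\epsilon)$, because
$\Hom^{2i+1}(Q[-v],P)=0$ for $i\ge1$. The reduction of the cone has cohomology
in degrees $\le v-1$. After $N$ such steps we get a morphism
$(P,\epsilon)\to(P_N,\epsilon_N)$ whose cone is built from line bundles $L^j$,
with $P_N\in D^{\le v-N}$. For large $N$ we have $\Hom^{2i}(P,P_N)=0$ for all
$i\ge0$. So this morphism is zero, and $(P,\epsilon)$ is a summand of a shift
of its cone.
\end{proof}

\section{Exact triangles in the deformed categories}

In this section $d\ge2$. Our aim is the following statement.

\begin{thm}\label{same}
For a suitable cocycle $\eta$ and all $s\in V$ the category $\TT_s$ is
triangulated, and $H^0(\TT_s)$ has the same composition and the same exact
triangles as $H^0(\TT_0)$.
\end{thm}

\subsection{A lemma on connections}
Let $K$ be the function field of $X$ and let $E$ be a finite-dimensional
$\Z/2$-graded $K$-vector space. An even connection
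$\nabla:E\to E\otimes\Omega^1_{K/k}$, not necessarily flat, defines a map on
Hochschild chains of the $k$-algebra $\End_K(E)$ by
$$\omega_\nabla(a_0[a_1|\ldots|a_p])=
\pm\str(a_0\nabla a_1\wedge\ldots\wedge\nabla a_p)\in\Omega^p_{K/k}.$$
If $\nabla$ is the flat connection given by a basis, this is the generalized
trace followed by the Hochschild--Kostant--Rosenberg map, up to a non-zero
constant (see \cite{Lo}).

Let $\Lambda\subset\End_K(E)$ be a finite-dimensional $k$-subalgebra containing
the parity operator, and set $\Lambda_K=\Lambda\otimes_kK$. We say that
$\nabla$ is {\it adapted} to a filtration of $E$ by $\Lambda_K$-submodules if
it preserves the filtration and the induced connection on the associated graded
space commutes with $\Lambda$. Then $\nabla\lambda$ strictly lowers the
filtration for each $\lambda\in\Lambda$. Since $k$ is algebraically closed,
every simple $\Lambda_K$-module has the form $S\otimes_kK$, and so carries the
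connection $1\otimes d$. Hence every composition series has an adapted
connection.

\begin{lem}\label{conn}
Let $c$ be a Hochschild chain of $\End_K(E)$ of length $2$ such that
$bc\in\Lambda\otimes\Lambda$. Then $\omega_\nabla(c)$ takes the same value for
all connections $\nabla$ adapted to composition series of the
$\Lambda_K$-module $E$.
\end{lem}

\begin{proof}
First let $\nabla$ and $\nabla+A$ be adapted to the same series, and set
$\nabla_t=\nabla+tA$. The form $\omega_{\nabla_t}(c)$ is obtained by pairing
$c$ with the cup square of the derivation $\nabla_t$. The derivative of this
derivation in $t$ is, up to sign, the Hochschild coboundary of $A$. Therefore,
if $bc=\sum a_0[a_1]$ with $a_0,a_1\in\Lambda$, then
$$\frac{d}{dt}\omega_{\nabla_t}(c)=
\sum\big(\pm\str(a_0A\wedge\nabla_ta_1)\pm\str(a_0\nabla_ta_1\wedge A)\big).$$
Here $a_0$ and $A$ preserve the filtration and $\nabla_ta_1$ strictly lowers
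it. So every term is zero.

It remains to find a connection adapted to two given composition series $F$ and
$G$ at once. Choose a decomposition of graded vector spaces
$E=\bigoplus E_{ij}$ which splits both filtrations. Then $E_{ij}$ is identified
with the $\Lambda_K$-module
$$(F_i\cap G_j)/(F_{i-1}\cap G_j+F_i\cap G_{j-1}).$$
When it is non-zero, this module maps isomorphically onto both $F_i/F_{i-1}$
and $G_j/G_{j-1}$. Give it a connection commuting with $\Lambda$, and take the
direct sum of these connections.
\end{proof}

\subsection{Choice of the cocycle}\label{choice}
Let $d=2$. By a {\it marked triangle} we mean closed morphisms of $\TT_0$
$$f:P\to Q,\qquad g:Q\to U,\qquad h:U\to P,\qquad a:P\to P,$$
with $h$ odd and the others even, such that $(f,g,h)$ represents an exact
triangle and $af=0$, $ha=0$ in cohomology. Insert $\delta$'s in all possible
ways into the word $a[f|g|h]$, expand the result in words of $\A$, and denote
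by $w(a,f,g,h)$ the component lying in $C_2(\A)$.

For any $d\ge2$, call a word {\it pure} if all its letters have degree $0$. Let
$W\subset C_d(\A)$ be the span of the pure words of length $d$ and, when $d=2$,
of the chains $w(a,f,g,h)$ for all marked triangles.

\begin{prop}\label{cycles}
Every cycle lying in $W$ is a boundary.
\end{prop}

\begin{proof}
Restriction to the generic point gives an $A_\infty$-functor $\phi$ from $\A$
to $K$-vector spaces, with $\phi(M)=M_K$. The component $\phi_p$ vanishes
unless the degrees of its inputs add up to $p-1$. Let $z\in W$ be a cycle,
written as a combination of the given generators, and let $M_1,\ldots,M_l$ be
all the sheaves involved. By (H2) it is enough to find bases of the spaces
$(M_i)_K$ such that $\omega_\nabla(\phi_*z)=0$ for the corresponding flat
connections.

The algebra $B=\End(\bigoplus M_i)$ is finite-dimensional over $k$. Choose a
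composition series of the $B_K$-module $\bigoplus(M_i)_K$, and write its
factors as $S\otimes_kK$. Choose bases of the $(M_i)_K$ by lifting $k$-bases of
the corresponding summands of the modules $S$. Then $\nabla\beta$ strictly
lowers the filtration for every $\beta\in B$, so $\omega_\nabla\phi_*$ kills
all pure words in these sheaves. This proves the proposition for $d\ge3$. For
$d=2$ we show that the same $\nabla$ kills each chain $w(a,f,g,h)$ occurring in
$z$.

The functor $\phi$ extends by insertion of $\delta$'s to an $A_\infty$-functor
$\wt\phi$ from $\TT_0$ to $\Z/2$-graded $K$-vector spaces. The following
properties hold because $\deg\delta\ge2$. The image of $(M,\delta)$ is $M_K$
with zero differential. The map $\wt\phi_1$ takes the generic fibre of the
component of degree $0$. Both $\wt\phi_1$ and $\wt\phi_2$ vanish if some input
has degree $\ge2$, in particular if some input is a coboundary. We write $x$
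for $\wt\phi_1(x)$.

Let $E=\wt\phi(P)\oplus\wt\phi(Q)\oplus\wt\phi(U)$. The triangle stays exact
under $\wt\phi$, so the kernel and the image of $f+g+h$ are the same graded
subspace $N\subset E$. Let $I$ be the space of operators on $E$ which vanish on
$N$ and have image in $N$. Then $I^2=0$ and $a,f,g,h\in I$. We have
$\omega_\nabla(\phi_*w(a,f,g,h))=\omega_\nabla(c)$, where
\begin{equation}\label{c}
c=\pm\wt\phi_2(a,f)[g|h]\pm a[\wt\phi_2(f,g)|h]\pm a[f|\wt\phi_2(g,h)]
\pm\wt\phi_2(h,a)[f|g]
\end{equation}
is the part of length $2$ of $\wt\phi_*(a[f|g|h])$, viewed as an unnormalized
chain of $\End_K(E)$.

Let $\Lambda\subset\End_K(E)$ consist of the operators which preserve $N$ and
come from endomorphisms of the sum of the sheaves underlying $P$, $Q$ and $U$.
This is a finite-dimensional $k$-algebra containing the parity operator. We
claim that $bc\in\Lambda\otimes\Lambda$.

Indeed, $bc$ is the part of length $1$ of $\wt\phi_*(b(a[f|g|h]))$. The terms
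of $b(a[f|g|h])$ involving $\wt m_2$ contain a coboundary, so they contribute
nothing to it. The terms involving $\wt m_4$ have length $0$. The other terms
give words whose letters are $a,f,g,h$ and $\wt\phi_1\wt m_3(x,x',x'')$, where
$x,x',x''$ are cyclically consecutive among $a,f,g,h$. All these letters come
from homomorphisms of sheaves. Since $\wt m_2(x,x')$ and $\wt m_2(x',x'')$ are
coboundaries, the functor equation gives
$$\wt\phi_1\wt m_3(x,x',x'')=\pm\wt\phi_2(x,x')x''\pm x\,\wt\phi_2(x',x'').$$
The first term has image in $N$ and the second vanishes on $N$. So this
operator preserves $N$, and the claim follows.

The space $E$ is a sum of copies of the $(M_i)_K$. It inherits a filtration
with factors $S'\otimes_kK$, on which $\nabla$ acts as $1\otimes d$ and
$\Lambda$ acts through $S'$. Refining it by composition series of the
$\Lambda$-modules $S'$, we see that $\nabla$ is adapted to a composition series
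of the $\Lambda_K$-module $E$. By Lemma \ref{conn},
$\omega_\nabla(c)=\omega_{\nabla'}(c)$, where $\nabla'$ is adapted to a
composition series passing through $N$. Since $\nabla'$ preserves $N$, we have
$\nabla'I\subset I\otimes\Omega^1_{K/k}$. Each word in \eqref{c} has two
cyclically adjacent letters in $I$, and $I^2=0$. Hence
$\omega_{\nabla'}(c)=0$.
\end{proof}

By the proposition there is a functional $\theta$ on $C_d(\A)$ which vanishes
on $W$ and on boundaries, and is non-zero on $HH_d(\A)$. We set
$\eta=\psi_*\theta$. By (H3) this cocycle represents a generator of
$HH^{2d}(X)$. A word in $C_d(\A)$ of length at most $d$ is pure of length $d$,
and $\psi_*$ does not decrease the number of inputs. Therefore
\begin{equation}\label{low}
\eta_p=0\qquad\text{for }p\le d .
\end{equation}

\subsection{Proof of Theorem \ref{same}}
All terms of $m(s)-m$ other than the multiple of $\eta$ are cochains of degree
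at least $d+4$. By \eqref{bound} they do not contribute to $\wt{m(s)}_r$ for
$r\le3$. By \eqref{bound} and \eqref{low}, $\wt\eta_r=0$ for $r\le d$. So the
differential and the composition in $\TT_s$ do not depend on $s$, and for
$d\ge3$ neither does the triple product.

Let $(f,g,h)$ be an exact triangle in $H^0(\TT_0)$, given by closed morphisms.
We claim that its Massey product, which is a coset of
$$J=f\cdot\Hom^*(Q,P)+\Hom^*(P,U)\cdot h\subset\Hom^*(P,P),$$
does not depend on $s$. Only $d=2$ needs an argument. In this case the
Massey product changes by a multiple of the class of the cocycle
$\wt\eta_3(f,g,h)$, and we must show that this class lies in $J$.

Inserting $\delta$'s extends $\psi$ to a morphism $\wt\psi$ of bimodules over
$\TT_0$. Its first component is triangular with respect to degree, with Serre
duality on the diagonal. So it gives an even non-degenerate pairing
$\langle\ ,\ \rangle$ on $H^*(\TT_0)$ compatible with composition. The
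extension of $\theta$ to chains of $\TT_0$ vanishes on words of length at most
$2$, because their components in $C_2(\A)$ are pure. Hence only the first
component of $\wt\psi$ enters $\wt\eta_3$, and for closed $a$
$$\langle\wt\eta_3(f,g,h),a\rangle=\pm\theta(w(a,f,g,h)).$$
The annihilator of $J$ consists of the classes $a$ with $af=0$ and $ha=0$. For
even $a$ of this kind the right hand side is zero by the choice of $\theta$,
and for odd $a$ the left hand side is zero by parity. This proves the claim.

We finish with an argument of Heller \cite{H}. In the triangulated envelope of
$\TT_s$, complete $f$ to an exact triangle $(f,g',h')$ with third object $U'$.
By the claim, the Massey product of $(f,g,h)$ in $\TT_s$ contains the identity,
with the sign that occurs for exact triangles. By the description of Massey
products as Toda brackets, this means that there is $u:U'\to U$ with $g'u=g$
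and $uh=h'$. For $Y\in\TT_s$ the functor $\Hom^*(Y,-)$ takes $(f,g,h)$ to a
long exact sequence, since the composition is that of $\TT_0$. By the five
lemma $\Hom^*(Y,u)$ is bijective for all such $Y$, so $u$ is an isomorphism.

Thus $(f,g,h)$ is exact for every $s$. Every morphism occurs in such a
triangle, so $\TT_s$ is triangulated, and its exact triangles are precisely
those of $\TT_0$. \qed

\medskip
By Theorem \ref{same} and Lemma \ref{model}, the objects $L^j$ split-generate
$\TT_s$. Passing to idempotent completions we get exact equivalences
$T(\A_s)\simeq T(\TT_s)\simeq T(X)$ which fix the $L^j$. So $\A_s$ is an
enhancement of $T(X)$.

\section{$A_\infty$-structures on line bundles}

\subsection{The directed subcategory}
Let $\LL_s\subset\A_s$ be the full subcategory on the objects $L^j$, $j\in\Z$,
and write $\LL$ for $\LL_0$ with its $\Z$-grading. We have just seen that
$\LL_s$ is Morita equivalent to $\A_s$. Let $R_s\subset\LL_s$ be the directed
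subcategory: it has all morphisms $L^i\to L^j$ for $i<j$, the multiples of the
identities, and nothing else. By Kodaira vanishing all its morphisms have
degree $0$. So $R=R_0$ is an ordinary category, and $R$-modules are graded
modules over the section ring of $L$.

By Serre's theorem the functor $D(R)\to D(\LL)=D(\operatorname{Qcoh}X)$ is a
localization, so $\LL\otimes^{\mathbf L}_R\LL\simeq\LL$. By adjunction the
surjective restriction map
\begin{equation}\label{res}
C^*(\LL)\to C^*(R,\LL)
\end{equation}
is a quasi-isomorphism. Both complexes compute $HH^*(X)$, and the second is
zero in negative degrees.

\subsection{Inequivalence}

\begin{lem}\label{ks}
For all $s\in V$ and $0\ne v\in V$, the derivative $\partial_vm(s)$ has
non-zero class in the $\Z/2$-graded Hochschild cohomology of $\LL_s$.
\end{lem}

\begin{proof}
The Hochschild complex of $\LL_s$ is $\prod_{n\in\Z}C^n(\LL)$. Its differential
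$d_s=[m(s),-]$ is $d_0$ plus terms raising $n$ by more than $1$. Let $C^+$ be
the subcomplex of cochains whose components vanish for $n\ll0$. Restriction
maps the whole complex to $C(R_s,\LL_s)=\prod_{n\ge0}C^n(R,\LL)$. On $C^+$ this
map is surjective, and its kernel is acyclic by \eqref{res} and successive
approximation. So it suffices to show that $\partial_vm(s)$ is not a coboundary
in $C^+$.

Every $d_0$-cocycle $c\in C^j(\LL)$ is the lowest component of a $d_s$-cocycle.
For $j<0$ this is clear, since $c$ is a coboundary. For $j\ge0$ use (H1) to
choose $c_i$ with $d_0c_i=-[\eta_i,c]$. Then $d_s(c+\sum s_ic_i)$ has
components only in degrees at least $j+2d+1$. There $HH^*(X)$ vanishes, so
these components can be removed one after another by corrections of degree
greater than $j$.

Let $n$ be the least $n_i$ with $v_i\ne0$. The lowest component of
$\partial_vm(s)$ is $\sum_{n_i=n}v_i\eta_i$, which is not a $d_0$-coboundary.
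Suppose $\partial_vm(s)=d_s\gamma$ with $\gamma\in C^+$. If the lowest
component of $\gamma$ has degree less than $n-1$, it is a $d_0$-cocycle and can
be removed by subtracting a $d_s$-cocycle. After finitely many such steps we
obtain $\sum_{n_i=n}v_i\eta_i=d_0\gamma_{n-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
A $\Z/2$-graded $A_\infty$-category $\B$ has two kinds of canonical first order
deformations. One multiplies $m_p$ by $(1+\varepsilon)^{p-2}$; its class
$\kappa(\B)$ is a version of the Kaledin class \cite{Ka}. The other is the base
change along $1+\varepsilon D:k\to k[\varepsilon]$ for a derivation $D$ of $k$;
we denote its class by $\kappa_D(\B)$. Both constructions are functorial for
$A_\infty$-functors. Restriction to a split-generating subcategory preserves
Hochschild cohomology, so the vanishing of each class is a Morita invariant.

Multiplying morphisms of degree $q$ by $\lambda^q$ identifies the products
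$\lambda^{p-2}m(s)_p$ with the products $m(s')_p$, where
$s'_i=\lambda^{n_i-2}s_i$. So $\kappa(\LL_s)$ is the class of $\partial_vm(s)$
for $v_i=(n_i-2)s_i$. By Lemma \ref{ks} it vanishes only for $s=0$.

Next choose a countable subfield $k_0\subset k$ over which $X$, $L$ and the
basis of $V$ are defined. The construction of section \ref{family} can be
carried out for $\LL$ over $k_0$. By its uniqueness the result is isomorphic to
the family $\LL_s$, and Lemma \ref{ks} applies to it as well. If $D$ vanishes
on $k_0$, then $\kappa_D(\LL_s)$ is obtained by applying $D$ to the structure
constants. So it is the class of $\partial_vm(s)$ for $v_i=D(s_i)$, and it
vanishes exactly when $D(s)=0$. Thus, if $\LL_s$ and $\LL_{s'}$ are Morita
equivalent, every derivation of $k$ over $k_0(s)$ kills $s'$. This means that
$s'$ is algebraic over the countable field $k_0(s)$.
\end{proof}

\subsection{Cyclic structures}

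\begin{proof}[End of the proof of Theorem \ref{main}(i)]
In characteristic zero, a proper $A_\infty$-category has a cyclic minimal model
if its cyclic complex carries a closed functional $\tau$ for which the pairing
$\tau(xy)$ on cohomology is non-degenerate (\cite[Section 10.2]{KS}; see
\cite[Section 2]{AT} for $\Z/2$-graded categories). On $\LL$ such a functional
is given by the Serre trace. We extend it to the family.

Regard $\LL_s$ as a family over $k[[s]]$, with maximal ideal $\mathfrak m$.
Parallel transport for Getzler's connection \cite{G} along the Euler vector
field lifts every periodic cyclic cycle of $\LL$ to a cycle of the family. By
(H2), every cycle $z$ of the cyclic complex of $\LL$ therefore lifts to a cycle
$\wt z$ modulo any power of $\mathfrak m$.

Let $b_s$ be the differential of the cyclic complex, and suppose that $\tau$
has been extended so that $\tau b_s\equiv0$ modulo $\mathfrak m^r$. Then
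$\tau b_s(z)\equiv\tau b_s(\wt z)\equiv0$ modulo $\mathfrak m^{r+1}$ for every
cycle $z$. So the error factors through $b_0$, and $\tau$ can be corrected to
the next order. Give $s_i$ weight $n_i-2$ and make the corrections homogeneous.
Then the value of $\tau$ on a chain of homological degree $j$ is a polynomial
of weight $j+d$, so $\tau$ can be evaluated at any $s\in V$. The pairing
$\tau(xy)$ is zero when $\deg x+\deg y>d$ and is the Serre pairing when
$\deg x+\deg y=d$. Hence it is non-degenerate.
\end{proof}

\subsection{Curves and surfaces}
Let $\CC$ be an enhancement of $T(X)$. We may assume that $\CC$ is minimal,
triangulated and split-closed, and identify $H^0(\CC)$ with $T(X)$. Let
$R_\CC\subset\CC$ be the directed subcategory on the objects $L^j$. Its
underlying ordinary category is $R$. The next lemma holds for every $d$, and is
a periodic version of an argument in \cite{LO}.

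\begin{lem}\label{recon}
The Morita class of $\CC$ is determined by the isomorphism class of $R_\CC$.
\end{lem}

\begin{proof}
Sending $(M,\delta)$ to $M$, and a morphism to its component of degree $0$,
defines a functor $H$ from $T(X)$ to $\Z/2$-graded coherent sheaves. It is
homological, since $\Hom^*(L^{-l},(M,\delta))=H^0(X,M\otimes L^l)$ for
$l\gg0$. By \eqref{bound}, a product of $d+1$ morphisms killed by $H$ is zero.

The category $T(X)$ consists of the compact objects of the derived category
$D(\CC)$ of $\CC$-modules. The formula $H(Z)=\varinjlim_{C\to Z}H(C)$, with $C$
compact, extends $H$ to a homological functor on $D(\CC)$ with quasi-coherent
values which commutes with direct sums \cite[Section 2]{Kr}. If $H(Z)=0$, every
morphism $C\to Z$ from a compact object factors through a morphism $C\to C'$ of
compact objects killed by $H$. Repeating this $d+1$ times shows that $Z=0$.
Thus $H$ detects isomorphisms in $D(\CC)$.

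Let $R^-\subset R_\CC$ be the full subcategory on the $L^i$ with $i<0$. Let
$G:D(\CC)\to D(R^-)$ be restriction and let $F$ be its left adjoint. For
$j\ge0$ the module $G(L^j)$ is determined by $R_\CC$. The object $FG(L^j)$ is
given by the bar construction, which has an increasing exhaustive filtration by
length. Applying $H$ we get a convergent spectral sequence. Its first page is
the sheafification of the ordinary bar resolution of the graded module
$\bigoplus_{l>0}H^0(X,L^{j+l})$. So its second page is the sheaf $L^j$, placed
in length $0$. Hence the counit $FG(L^j)\to L^j$ becomes an isomorphism under
$H$, and so is an isomorphism.

It follows that $G$ is fully faithful on $L^0,\ldots,L^d$. These objects
split-generate $D^b(X)$ by \cite{O}, and hence $T(X)$. So $\CC$ is Morita
equivalent to the endomorphism algebra of $\bigoplus_{j=0}^dG(L^j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
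All morphisms of $R_\CC$ are even, so its higher products are cochains
$\mu_n\in C^n(R,R)$ with $n=4,6,\ldots$. We look for $s\in V$ and an
$A_\infty$-functor
$$\Phi=\iota+\Phi^{(3)}+\Phi^{(5)}+\ldots:R_\CC\to\LL_s,\qquad
\Phi^{(n)}\in C^n(R,\LL),$$
where $\iota$ is the inclusion. For $n=4,6,\ldots$ the component of the functor
equation in $C^n(R,\LL)$ has the form $d_0\Phi^{(n-1)}=o_n$. Here $o_n$ depends
only on $s$ and the earlier terms, and it is a cocycle once the earlier
equations hold. We have $o_4=\pm(\mu_4-s\eta|_R)$, where the second term is
absent if $d=1$.

Since $d\le2$, by \eqref{res} the cohomology of $C^*(R,\LL)$ is $V$ in degree
$4$ and zero in higher degrees. So we can choose $s$ to make $o_4$ a
coboundary, and then solve all the equations. By \eqref{deg}, $\Phi^{(n)}$ has
no component without inputs. Its other components take values in
$\Ext^*(L^i,L^j)$ with $i<j$, which is concentrated in degree $0$. Hence
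$\Phi^{(n)}$ has exactly $n$ inputs, and $\Phi$ is an isomorphism
$R_\CC\simeq R_s$. It remains to apply Lemma \ref{recon} to $\CC$ and to the
enhancement $\A_s$.
\end{proof}

\subsection{Application to Fukaya categories}
Let $Y$ be the standard symplectic four-torus or a quartic surface. Let
$\mathcal F(Y)$ be its Fukaya category of graded Lagrangian branes over the
Novikov field, as in \cite{AS} and \cite{S} respectively. By these papers
$\mathcal F(Y)$ is Morita equivalent to the derived category of an abelian
surface in the first case and of a K3 surface in the second. The Novikov fields
used there are algebraically closed, of characteristic zero and of the
cardinality of the continuum, so they are isomorphic to $\mathbb C$. Theorem
\ref{main} therefore gives the following.

\begin{cor}
Reduce the grading of $\mathcal F(Y)$ modulo $2$. Then the triangulated
category $T(\mathcal F(Y))$ has uncountably many pairwise inequivalent cyclic
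enhancements. Every enhancement of it is Morita equivalent to a member of the
family obtained by deforming along the line $HH^4(\mathcal F(Y))$ in the
$\Z$-graded Hochschild cohomology.
\end{cor}

\end{document}
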